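\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\mathbf d_k}
\newcommand{\bdtv}{\bar{\mathbf d}_k}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\cnash}{c_{\rm Nash}}
\newcommand{\bin}{{\rm Bin}}
\allowdisplaybreaks

\title[The sharp range of cutoff for the Binomial Splitting]{The sharp range of cutoff for the Binomial Splitting process on finite-dimensional geometries}
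\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the total variation mixing of the Binomial Splitting process with $k\to\infty$ particles on graphs with $n$ vertices which satisfy a Nash inequality of dimension $d$. Quattropani and Sau proved cutoff for $k=O(n^2)$ and left higher densities open. We show that cutoff holds on all such graphs with uniformly elliptic site-weights if and only if $\log\log k=o(n)$ for $d\le2$, and if and only if $\log\log k=o(n^{2/d}\log n)$ for $d>2$. Their estimate on the cutoff window extends precisely to $\log k=O(n)$, and for $\log k=o(n)$ we obtain a Gaussian profile. The positive results hold without ellipticity, with $n$ replaced by the inverse of the largest site-weight, provided that this diverges.
\end{abstract}

\maketitle

\section{Introduction}

In the Averaging process, popularized by Aldous and Lanoue \cite{AL}, the edges of a graph ring at Poisson times, and each ring levels the mass at the two endpoints. In the Binomial Splitting process of Quattropani and Sau \cite{QS}, the mass consists of $k$ particles, and those at the endpoints of a ringing edge are reassigned by independent coin tosses. Each particle performs a random walk, and the particles interact only by sharing the clocks. The question is for which $k$ this interaction is invisible in the mixing time.

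The main result of \cite{QS} concerns graphs with $n$ vertices which are finite-dimensional in the sense of Nash inequalities. If $k\to\infty$ and $k=O(n^2)$, cutoff occurs at the same time as for independent walks. For larger $k$ that paper gives non-matching bounds and poses the problem of cutoff \cite[Remark 2.5]{QS}. The only later progress that we know of is due to Sau \cite[Proposition 7.1]{Sau}, who reached $\log k=o(n\log n)$ on homogeneous discrete tori. For the Averaging process on other graphs see \cite{CDSZ,CQS1,CQS2}, and for a beta-binomial variant see \cite{PR}. For the exclusion process, cutoff at the independent-particle time is now known on large classes of graphs \cite{HKS}, but there the density is at most one.

Two known facts suggest what may happen at very high density. First, the process belongs to the family of cut-and-paste chains. For a fixed number of sites and under a density hypothesis which fails here, Crane and Lalley \cite{CL} showed that such chains have cutoff at a time determined by a Lyapunov exponent; see \cite{FP} for the profile. Second, a finite sequence of averaging steps can produce an exactly flat configuration. With uniform weights on the complete graph, one sequence can do so for all initial data if and only if $n$ is a power of two \cite{SLJJ}. Once the clocks have rung such a sequence, the particles are in equilibrium however many they are.

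In this paper we determine, for every Nash dimension, the exact range of $k$ in which cutoff is guaranteed. The range is doubly exponential, and it changes form at dimension two. Within it, we show that a suitably started Averaging process keeps a large enough component along the slowest modes for an exponentially long time. Beyond it, we build graphs on which exact flattening occurs first, at a random time which does not concentrate.

\section{Models \& main results}\label{sec:results}

Let $G=(V,E,(c_e)_{e\in E})$ be a connected graph with positive conductances, and let $\pi$ be a strictly positive probability measure on $V$. Norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $\pi$. The edges carry independent Poisson clocks of rates $c_e$.

\subsection{Binomial Splitting and Averaging processes}
In the Binomial Splitting process $\bin(k)$, when $xy$ rings, each particle in $\{x,y\}$ independently goes to $x$ with probability $\pi(x)/(\pi(x)+\pi(y))$, and to $y$ otherwise. The occupation numbers $\xi_t$ form a Markov chain whose equilibrium is the Multinomial law $\mu_{k,\pi}$. We study the non-increasing function
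\[
\dtv(t)\coloneqq\max_{\xi}\big\|\P_\xi(\xi_t\in\cdot)-\mu_{k,\pi}\big\|_{\rm TV}.
\]
The Averaging process $\eta_t$ takes values in the probability measures on $V$. When $xy$ rings, the mass $\eta(x)+\eta(y)$ is divided between $x$ and $y$ in the ratio $\pi(x):\pi(y)$.

A single particle has generator $L$, semigroup $S_t$ and Dirichlet form
\[
\cE(f)=\sum_{xy\in E}c_{xy}w_{xy}\big(f(x)-f(y)\big)^2,\qquad w_{xy}\coloneqq\frac{\pi(x)\pi(y)}{\pi(x)+\pi(y)}.
\]
Let $\trel$ be its inverse spectral gap, and let $h_t^x$ be its density with respect to $\pi$ at time $t$ when started from $x$. We set
\[
\tmix\coloneqq\frac{\trel}{2}\log k,\qquad D(t)\coloneqq\max_{x\in V}\|h_t^x-1\|_2 .
\]

\subsection{Asymptotic framework}
All objects depend on $n=|V|\to\infty$. We say that there is \emph{cutoff at time $t_n$} if $\dtv((1-\eps)t_n)\to1$ and $\dtv((1+\eps)t_n)\to0$ for all $\eps\in(0,1)$.

\begin{assumption}[Dimension at most $d$]\label{as:nash}
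There are $d,\cnash\in(0,\infty)$, independent of $n$, such that
\[
\|f\|_2^{2+4/d}\le\cnash\big(\trel\,\cE(f)+\|f\|_2^2\big)\|f\|_1^{4/d},\qquad f:V\to\R.
\]
\end{assumption}

The inequality becomes weaker as $d$ grows. Hence it is equivalent to \cite[Assumption 1]{QS}, with $d$ an upper bound on the dimensions appearing there. Examples include tori, discretized Lipschitz domains, percolation clusters and fractal graphs; see \cite[Section 2.3]{QS}.

\begin{assumption}[No heavy site]\label{as:small}
$N\coloneqq1/\max_x\pi(x)$ tends to infinity.
\end{assumption}

In \cite{QS} the weights are required to be \emph{uniformly elliptic}, that is, $\max\pi/\min\pi=O(1)$. This is stronger than Assumption \ref{as:small}, and gives $N\asymp n$.

\subsection{Mixing of the Binomial Splitting}
The threshold for cutoff is expressed by the function
\[
\kappa_d(N)\coloneqq\begin{cases}N&\text{if }d\le2,\\ N^{2/d}\log N&\text{if }d>2.\end{cases}
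\]
We also write $\Psi(\sigma)\coloneqq2\Phi(\sigma/2)-1$, where $\Phi$ is the standard normal distribution function.

\begin{theorem}[Cutoff, window and profile]\label{th:main}
Let Assumptions \ref{as:nash} and \ref{as:small} hold, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] If $\log\log k=o(\kappa_d(N))$, there is cutoff at time $\tmix$.
\item[(b)] If $\log k=O(N)$, then for every $\delta>0$ there is $C>0$ such that
\[
\limsup_{n\to\infty}\dtv(\tmix+C\trel)\le\delta,\qquad\liminf_{n\to\infty}\dtv(\tmix-C\trel)\ge1-\delta.
\]
\item[(c)] If $\log k=o(N)$, then $\sup_{t\ge0}\big|\dtv(t)-\Psi\big(\sqrt k\,D(t)\big)\big|\to0$.
\end{enumerate}
\end{theorem}

Part (b) for uniformly elliptic weights and $k=O(n^2)$ is \cite[Theorem 2.3]{QS}. On the homogeneous $d$-dimensional torus, part (c) reads $\dtv(\tmix+s\trel)\to\Psi(\sqrt{2d}\,e^{-s})$. The ranges in (a) and (b) cannot be enlarged.

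\begin{theorem}[Optimality]\label{th:sharp}
Fix $d>0$ and a sequence $k=k_n\to\infty$. In each of the following cases there is a sequence of graphs with uniformly elliptic weights, satisfying Assumption \ref{as:nash} with this $d$, which has the stated property.
\begin{enumerate}
\item[(a)] If $\limsup\log\log k/\kappa_d(n)>0$: there is no cutoff, at any sequence of times.
\item[(b)] If $\limsup\log k/n=\infty$: the conclusion of Theorem \ref{th:main}(b) fails.
\end{enumerate}
\end{theorem}

Together, the two theorems answer the question in \cite[Remark 2.5]{QS}.

\begin{corollary}
Let $k\to\infty$. Cutoff holds for all sequences of graphs of dimension at most $d$ with uniformly elliptic weights if and only if $\log\log k=o(\kappa_d(n))$. It holds for all sequences satisfying Assumptions 1 and 2 of \cite{QS} if and only if $\log\log k=O(n^\eps)$ for every $\eps>0$.
\end{corollary}

The graphs in Theorem \ref{th:sharp} depend on $k$ and have very inhomogeneous conductances. A particular geometry may retain cutoff beyond the threshold. We prove this for paths, and make no such claim for tori.

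\begin{proposition}[Paths]\label{pr:path}
If the graphs are weighted paths satisfying Assumptions \ref{as:nash} and \ref{as:small}, there is cutoff at time $\tmix$ for every $k\to\infty$.
\end{proposition}

\subsection{Organization of the paper}
Section \ref{sec:prelim} relates the two processes and collects spectral estimates. Section \ref{sec:upper} contains the upper bounds and the profile. The lower bounds and Proposition \ref{pr:path} are proved in Section \ref{sec:lower}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}.

\section{Conditional independence and spectral estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:lower} both assumptions are in force, and time is scaled so that $\trel=1$. Constants $c,C>0$ depend only on $d$, $\cnash$ and any parameters shown as subscripts. We put $N_*\coloneqq N^{1\wedge(2/d)}$.

For $e=xy$, let $Q_e$ be the orthogonal projection onto the unit vector $\sqrt{w_e}\,(\ind_x/\pi(x)-\ind_y/\pi(y))$, and let $P_e\coloneqq1-Q_e$. Then $P_e$ replaces $f(x)$ and $f(y)$ by their $\pi$-average, and
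\[
\|Q_ef\|_2^2=w_e(f(x)-f(y))^2,\qquad w_e\le1/N,\qquad L=-\sum_ec_eQ_e .
\]
Let $M_t$ be the product of the $P_e$ over the rings in $[0,t]$, with later rings on the left. The mean-zero function $u_t\coloneqq\eta_t/\pi-1$ equals $M_tu_0$. It has expectation $S_tu_0$, and its generator is $\cL W(u)=\sum_ec_e(W(P_eu)-W(u))$. We write $u_t^x$ when $\eta_0=\delta_x$.

Given the clocks, labeled particles move independently, and a particle with initial law $\eta_0$ has law $\eta_t$ at time $t$. This is the pathwise form of the intertwinings in \cite{QS}. In particular, if $\xi_0\sim\mu_{k,\eta_0}$, then the conditional law of $\xi_t$ is $\mu_{k,\eta_t}$. Moreover,
\begin{equation}\label{eq:tv}
\dtv(t)\le\max_{x_1,\dots,x_k}\E\Big\|\bigotimes_{i=1}^k(1+u_t^{x_i})\pi-\pi^{\otimes k}\Big\|_{\rm TV}
\le\max_{x_1,\dots,x_k}\E\Big[1\wedge\Big(\sum_{i=1}^k\|u_t^{x_i}\|_2^2\Big)^{1/2}\Big].
\end{equation}
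The last step uses Pinsker's inequality and the bound of relative entropy by the $\chi^2$-divergence.

Let $0=\lambda_0<1=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-L$, with orthonormal eigenfunctions $\psi_j$. Let $\Pi_\beta$ be the projection onto those with $0<\lambda_j\le\beta$. Assumption \ref{as:nash} implies $\max_{x,y}h_1^x(y)\le C$; see \cite[Theorem 2.3.4]{SC}. By the spectral decomposition,
\begin{equation}\label{eq:modes}
\max_x\sum_{\lambda_j\le\beta}\psi_j(x)^2\le C_\beta,\qquad e^{-t}\le D(t)\le Ce^{-t}\quad(t\ge1).
\end{equation}
Thus at most $C_\beta$ eigenvalues lie in $[0,\beta]$. Since $Q_e$ has rank one and $w_e\le1/N$, we also get
\begin{equation}\label{eq:jump}
\|\Pi_\beta f\|_\infty\le C_\beta\|f\|_2,\qquad\|\Pi_\beta Q_ef\|_2^2\le\frac{C_\beta}N\|Q_ef\|_2^2 .
\end{equation}
Expanding squares gives
\begin{equation}\label{eq:gen}
\cL\|u\|_2^2=-\cE(u),\qquad0\le\cL\|\Pi_\beta u\|_2^2+2\cE(\Pi_\beta u)\le\frac{C_\beta}N\cE(u).
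\end{equation}
The first identity is from \cite{AL,QS}. Finally, Assumption \ref{as:nash} and the Cauchy--Schwarz inequality give the Faber--Krahn inequality
\begin{equation}\label{eq:FK}
\|g\|_2^2\le\cnash\,\pi(g\ne0)^{2/d}\big(\cE(g)+\|g\|_2^2\big).
\end{equation}

\section{Proofs of the upper bounds and of the profile}\label{sec:upper}

\subsection{Upper bound for all densities}
For homogeneous tori, the next estimate is contained in \cite[Corollary 2.3]{Sau}, with a smaller error term.

\begin{lemma}\label{le:L2}
For every $\eta_0$, the function $y(t)\coloneqq\E\|u_t\|_2^2$ satisfies $y(t)\le Ct^{-d/2}$ for $t>0$, and $y(t)\le Ce^{-2t+Ct/N}$ for $t\ge1$.
\end{lemma}

\begin{proof}
We have $\|u_t\|_1\le2$ and $\|u_t\|_2^2\le\cE(u_t)$, so Assumption \ref{as:nash} gives $\cE(u_t)\ge c\|u_t\|_2^{2+4/d}$. By \eqref{eq:gen} and Jensen's inequality, $y'\le-cy^{1+2/d}$. As in Nash's argument, this yields the first bound.

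Let $\eps\coloneqq C_4/N$, with $C_4$ from \eqref{eq:gen}, and let $q(u)\coloneqq\|\Pi_4u\|_2^2+2\eps\|u\|_2^2$. For mean-zero $u$ we have $\cE(u)\ge4(\|u\|_2^2-\|\Pi_4u\|_2^2)$. Therefore
\[
\cL q(u)\le-2\|\Pi_4u\|_2^2-\eps\cE(u)\le-(2-4\eps)q(u).
\]
Since $y(1)\le C$, it follows that $\E q(u_t)\le Ce^{-(2-4\eps)t}$ for $t\ge1$. To conclude, integrate $y'(t)\le-4y(t)+4\E q(u_t)$ from time $1$.
\end{proof}

By \eqref{eq:tv}, for all $k$ and all $t\ge1$,
\begin{equation}\label{eq:upper}
\dtv(t)\le C\sqrt k\,e^{-t+Ct/N}.
\end{equation}
This proves the upper bounds in Theorem \ref{th:main}(a),(b) and in Proposition \ref{pr:path}.

\subsection{Gaussian profile}

\begin{lemma}\label{le:approx}
Let $t\to\infty$ with $t=o(N)$. For every $\eta_0$ there is a function $\tilde u_t$, determined by the clocks, such that, uniformly in $\eta_0$,
\[
\|\tilde u_t\|_\infty\le Ce^{-t},\qquad\|\tilde u_t\|_2\le(1+o(1))D(t),\qquad\E\|u_t-\tilde u_t\|_2^2=o(e^{-2t}).
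\]
The first two bounds are deterministic.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Put $g_s\coloneqq S_{s-\delta}u_\delta$ for $s\ge\delta$, and $\tilde u_t\coloneqq\Pi_2g_t$. As $1+u_\delta$ is a probability density, $\|g_s\|_2\le D(s-\delta)$. Hence, for $s,t\ge3$,
\begin{equation}\label{eq:g}
\|\tilde u_t\|_\infty\le Ce^{-t},\quad\|\tilde u_t\|_2\le e^{2\delta}D(t),\quad\|g_t-\tilde u_t\|_2\le Ce^{-2t},\quad\cE(g_s)\le Ce^{-2s}.
\end{equation}
Fix $\beta\ge4$ and $s\in[\delta,t]$. The process $r\mapsto S_{s-r}\Pi_\beta u_r$ is a martingale on $[\delta,s]$. We bound its quadratic variation by \eqref{eq:jump}, use $\E\,\cE(u_r)=-y'(r)$, and integrate by parts. Lemma \ref{le:L2} then gives
\begin{equation}\label{eq:mart}
\E\|\Pi_\beta(u_s-g_s)\|_2^2\le\frac{C_\beta}N\int_\delta^se^{-2(s-r)}(-y'(r))\,dr\le C_{\beta,\delta}\,\frac tN\,e^{-2s}.
\end{equation}
Next, let $z(s)\coloneqq\E\|u_s-\Pi_\beta u_s\|_2^2$. By \eqref{eq:gen}, \eqref{eq:g} and \eqref{eq:mart}, for large $n$ and $s\in[t/2,t]$,
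\[
z'(s)\le-\beta z(s)+\E\,\cE(\Pi_\beta u_s)\le-\beta z(s)+Ce^{-2s},
\]
where $C$ does not depend on $\beta$. Since $z(t/2)\le Ce^{-t}$, we get $z(t)\le(C/\beta+o(1))e^{-2t}$. Combining these estimates,
\[
\limsup_{n\to\infty}\ \sup_{\eta_0}\ e^{2t}\,\E\|u_t-\tilde u_t\|_2^2\le C/\beta .
\]
The left-hand side does not depend on $\beta$, so it vanishes. Finally, let $\delta\to0$ slowly with $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
Both $\dtv$ and $D$ are non-increasing. By \eqref{eq:modes}, it thus suffices to treat sequences $t=\frac12\log k+O(1)$ along which $\sqrt kD(t)\to\sigma\in(0,\infty)$.

For the upper bound we use the classical local asymptotic normality computation. Let $f_1,\dots,f_k\ge-1$ be deterministic mean-zero functions with $\sum_i\|f_i\|_2^2\to v^2$. Suppose that $\sum_i\|f_i-\tilde f_i\|_2^2\to0$ for some $\tilde f_i$ with $\max_i\|\tilde f_i\|_\infty\to0$. If the $X_i$ are independent with law $\pi$, the array $f_i(X_i)$ satisfies Lindeberg's condition. Hence $\sum_if_i(X_i)$ converges in law to $v\mathcal Z$, with $\mathcal Z$ standard normal, while $\sum_if_i(X_i)^2\to v^2$ and $\max_i|f_i(X_i)|\to0$ in probability. Consequently
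\[
\Big\|\bigotimes_i(1+f_i)\pi-\pi^{\otimes k}\Big\|_{\rm TV}=\E\Big(1-\prod_i(1+f_i(X_i))\Big)_+\longrightarrow\E\big(1-e^{v\mathcal Z-v^2/2}\big)_+=\Psi(v).
\]
Now take $f_i=u_t^{x_i}$ and $\tilde f_i=\tilde u_t^{x_i}$, for arbitrary starting points. By Lemma \ref{le:approx}, the approximation hypothesis holds in probability, and $\sum_i\|f_i\|_2^2\le\sigma^2+o(1)$ in probability. Passing to subsequences and using bounded convergence in the first inequality of \eqref{eq:tv}, we get $\limsup\dtv(t)\le\Psi(\sigma)$.

For the lower bound, start all particles at a site $x$ attaining $D(t)$, and put $\phi\coloneqq(h_t^x-1)/D(t)$. Then $\|\phi\|_2=1$ and $\|\phi\|_\infty\le D(t/2)^2/D(t)\le C$. Since $\E u_t^x=h_t^x-1$, Lemma \ref{le:approx} gives
\[
\E\|u_t^x-(h_t^x-1)\|_2^2=\E\|u_t^x\|_2^2-D(t)^2=o(1/k).
\]
Given the clocks, the values of $\phi$ at the particles are therefore i.i.d.\ and bounded, with mean $D(t)+o(k^{-1/2})$ and variance $1+o(1)$, the errors being in probability. So $k^{-1/2}\sum_z\phi(z)\xi_t(z)$ converges in law to $\sigma+\mathcal Z$. At equilibrium it converges to $\mathcal Z$. The event that it exceeds $\sigma/2$ shows that $\liminf\dtv(t)\ge\Psi(\sigma)$.
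\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

Once $t\gg N$, second moments no longer control $u_t$ from below. We bound instead a negative moment of its slowest modes. This is possible as long as these modes carry enough of the norm, and a Lyapunov function shows that they do so for an exponentially long time.

\subsection{Two energy estimates}
The first lemma says that a function of high frequency has large energy even if the contribution of each edge is capped. Its proof uses the standard dyadic truncation method; see, e.g., \cite{BCLS}. For the rest of the section, $\beta\coloneqq256\cdot70$.

\begin{lemma}\label{le:trunc}
There is $c_1>0$ with the following property. If $1\le\theta\le c_1N_*$, and $u$ has mean zero, $\|u\|_2=1$ and $\|\Pi_\beta u\|_2^2\le\frac12$, then
\[
\sum_ec_e\big(\|Q_eu\|_2^2\wedge\theta^{-1}\big)\ge70.
\]
\end{lemma}

\begin{proof}
Suppose that the sum is less than $70$. Put $h\coloneqq\sqrt{N/\theta}$ and $\rho\coloneqq\theta/N_*$. If $\varphi$ is $1$-Lipschitz and $|\varphi|\le2h$, then $\|Q_e\varphi(u)\|_2^2\le\|Q_eu\|_2^2\wedge(16/\theta)$. Hence
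\begin{equation}\label{eq:lip}
\cE(\varphi(u))\le16\cdot70.
\end{equation}
Let $p_j\coloneqq\pi(|u|>2^jh)$, so that $p_0\le h^{-2}$. Applying \eqref{eq:FK} and \eqref{eq:lip} to $(|u|-2^jh)_+\wedge h$ gives $h^2p_{j+1}\le Cp_j^{2/d}$. If $p_j\ge1/N$, then $p_j^{2/d-1}\le N/N_*$, and so $p_{j+1}\le C\rho\,p_j$.

Let $J$ be the first index $j\ge1$ with $p_j<1/N$. Then $p_j\le(C\rho)^jh^{-2}$ for $j<J$. Since $\|Q_eu\|_2\le1$, we have $\cE(u)\le70\theta$. Thus \eqref{eq:FK}, applied to $g\coloneqq(|u|-2^Jh)_+$, gives $\|g\|_2^2\le C\theta N^{-2/d}\le C\rho$. For $c_1$ small enough,
\[
\|(|u|-2h)_+\|_2\le\sum_{1\le j<J}2^jh\sqrt{p_j}+\|g\|_2\le\tfrac14 .
\]
So $u$ is within $\frac14$ of its truncation at $\pm2h$. By \eqref{eq:lip}, the component of this truncation on the eigenvalues above $\beta$ has norm at most $\frac14$. Therefore $\|u-\Pi_\beta u\|_2\le\frac12$, which contradicts $\|\Pi_\beta u\|_2^2\le\frac12$.
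\end{proof}

The second lemma will control the edges on which the cap is reached. For $I\subseteq E$, let $\cE_I(f,g)\coloneqq\sum_{e\in I}c_e\langle f,Q_eg\rangle$ and $\cE_I(f)\coloneqq\cE_I(f,f)$.

\begin{lemma}\label{le:remove}
For all $I\subseteq E$ and $\psi,u:V\to\R$,
\[
|\cE_I(\psi,u)|\le3\,\|(1-L)\psi\|_\infty\Big(\sum_{e\in I}c_ew_e\Big)^{1/2}\big(\cE_{E\setminus I}(u)+\|u\|_2^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $K\coloneqq\|(1-L)\psi\|_\infty$. Let $L'$ be the generator with the edges of $I$ removed, and put $\psi'\coloneqq(1-L')^{-1}(1-L)\psi$. The resolvents $(1-L)^{-1}$ and $(1-L')^{-1}$ are Markov operators, so $|\psi|,|\psi'|\le K$. The difference $\phi\coloneqq\psi'-\psi$ satisfies
\[
\langle\phi,f\rangle+\cE_{E\setminus I}(\phi,f)=\cE_I(\psi,f)\qquad\text{for all }f.
\]
Taking $f=\phi$ gives $\|\phi\|_2^2+\cE_{E\setminus I}(\phi)\le8K^2\sum_{e\in I}c_ew_e$. Now take $f=u$ and apply the Cauchy--Schwarz inequality to the left-hand side.
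\end{proof}

\subsection{A Lyapunov function}
Let $\gamma\in(0,1]$ and $\alpha\in[1,2]$ be such that $(\alpha,\alpha+\gamma)$ contains no eigenvalue. With $\delta\coloneqq\gamma/14$, define for mean-zero $u$
\[
a(u)\coloneqq\|\Pi_\alpha u\|_2^2,\qquad b(u)\coloneqq\|\Pi_\beta u\|_2^2+\delta\|u\|_2^2,\qquad F(u)\coloneqq\frac{b(u)}{a(u)}\ge1 .
\]

\begin{lemma}\label{le:lyap}
There is $c_0\in(0,1]$, independent of $\alpha$ and $\gamma$, with the following property. Let $1\le\theta\le c_0N_*$, $i\in\{0,1\}$ and $W\coloneqq F^\theta a^{-i}$. If $a(u)>0$ and $F(u)\le c_0\gamma N/\theta$, then $a(P_eu)>0$ for all $e$, and
\[
\cL W(u)\le\Big(2i\alpha+\theta\gamma\Big(\frac2{F(u)}-1\Big)\Big)W(u).
\]
\end{lemma}

\begin{proof}
We omit the argument $u$, and set
\[
\eps^2\coloneqq\frac{\theta F}{\delta N},\qquad\rho\coloneqq\frac{\delta\|u\|_2^2}b,\qquad x_e\coloneqq\frac{\theta\delta\|Q_eu\|_2^2}b,\qquad\cT\coloneqq\sum_ec_e(x_e\wedge1).
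\]
Then $\rho\le1$ and $x_e\le\theta$. Also $\eps^2\le14c_0$, so $\eps$ is as small as we wish if $c_0\le c_1$ is small.

\emph{Step 1: a single jump.} For $\Pi\in\{\Pi_\alpha,\Pi_\beta\}$ we have
\[
\|\Pi P_eu\|_2^2-\|\Pi u\|_2^2=-2\langle\Pi u,Q_eu\rangle+\|\Pi Q_eu\|_2^2,
\]
while $\|P_eu\|_2^2-\|u\|_2^2=-\|Q_eu\|_2^2$. If $(\Pi,q)$ is $(\Pi_\alpha,a)$ or $(\Pi_\beta,b)$, then \eqref{eq:jump} gives
\[
\frac{\|\Pi Q_eu\|_2^2}q\le\frac{C\eps^2x_e}{\theta^2},\qquad\frac{|\langle\Pi u,Q_eu\rangle|}q\le\frac{C\eps\sqrt{x_e}}\theta\le C\eps .
\]
In particular $a(P_eu)\ge a/2$. We apply $\log(1+z)\le z$ to the increment of $b$, and $-\log(1-z)\le z+z^2$, valid for $|z|\le\frac12$, to that of $a$. This yields
\[
\log\frac{W(P_eu)}{W}\le\ell_e-x_e+C\eps^2x_e\le\ell_e-\frac{x_e}2,
\]
where
\[
\ell_e\coloneqq\langle\psi,Q_eu\rangle,\qquad\psi\coloneqq\frac{2(\theta+i)}a\,\Pi_\alpha u-\frac{2\theta}b\,\Pi_\beta u,\qquad|\ell_e|\le C\eps\sqrt{x_e}.
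\]
Let $I\coloneqq\{e:x_e>1\}$. For $e\in I$, we get $W(P_eu)/W-1\le\exp(-\frac14)-1\le-\frac15$. For $e\notin I$, the bound $\exp(z)-1\le z+z^2$, valid for $z\le1$, gives $W(P_eu)/W-1\le\ell_e-x_e/5$. Summing over the edges,
\begin{equation}\label{eq:step1}
\frac{\cL W}W\le\cE(\psi,u)-\cE_I(\psi,u)-\frac{\cT}5 .
\end{equation}

\emph{Step 2: the large jumps.} By \eqref{eq:jump}, $\|(1-L)\psi\|_\infty\le C\|\psi\|_2\le C\theta/\sqrt a$. Moreover,
\[
\sum_{e\in I}c_ew_e\le\frac{\cT}N,\qquad\cE_{E\setminus I}(u)+\|u\|_2^2\le\frac b{\theta\delta}(\cT+\theta\rho).
\]
Lemma \ref{le:remove} thus gives $|\cE_I(\psi,u)|\le C\eps(\cT+\theta\rho)\le(\cT+\theta\rho)/10$.

\emph{Step 3: the drift.} Let $\lambda\coloneqq\cE(\Pi_\alpha u)/a\in[1,\alpha]$. All eigenvalues above $\alpha$ are at least $\lambda+\gamma$, so
\[
\cE(\Pi_\beta u)\ge\lambda a+(\lambda+\gamma)\big(\|\Pi_\beta u\|_2^2-a\big)=(\lambda+\gamma)(1-\rho)b-\gamma a .
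\]
Since $\lambda+\gamma\le3$,
\[
\cE(\psi,u)=2(\theta+i)\lambda-\frac{2\theta}b\cE(\Pi_\beta u)\le2i\alpha+\theta\gamma\Big(\frac2F-2\Big)+6\theta\rho .
\]
By \eqref{eq:step1} and Step 2, it remains to show that $7\theta\rho-\cT/10\le\theta\gamma$. If $\|\Pi_\beta u\|_2^2>\frac12\|u\|_2^2$, then $\rho\le2\delta=\gamma/7$, which suffices. Otherwise, by $\rho\le1$ and Lemma \ref{le:trunc},
\[
\cT\ge\theta\rho\sum_ec_e\Big(\frac{\|Q_eu\|_2^2}{\|u\|_2^2}\wedge\frac1\theta\Big)\ge70\,\theta\rho .\qedhere
\]
\end{proof}

As in \cite{QS}, our distinguishing statistic is built from eigenfunctions, following Wilson \cite{W}. We estimate its variance conditionally on the clocks.

\begin{proposition}\label{pr:lower}
There is $C_0\ge1$ such that, for all $k\ge1$, $t\ge0$, $0<\gamma\le1/C_0$ and $1\le\theta\le c_0N_*$,
\begin{equation}\label{eq:lower}
1-\dtv(t)\le(1+\theta\gamma t)\Big(\frac{2\theta}{c_0\gamma N}\Big)^\theta+\frac C{\sqrt k}\,e^{(1+C_0\gamma)t}.
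\end{equation}
\end{proposition}

\begin{proof}
Let $C_0$ be an integer exceeding the bound from \eqref{eq:modes} on the number of eigenvalues in $[0,2]$. One of the intervals $(1+j\gamma,1+(j+1)\gamma)$, $0\le j<C_0$, contains no eigenvalue. Let $\alpha$ be its left endpoint, and put $\vartheta\coloneqq1+C_0\gamma\ge\alpha+\gamma$. We may assume that $R\coloneqq c_0\gamma N/\theta\ge2$.

Start from $u_0\coloneqq\psi_1/\|\psi_1\|_\infty$, so that $a(u_0)\ge c$ and $F(u_0)\le2$. Let $\zeta\coloneqq\inf\{s:F(u_s)>R\}$. Before $\zeta$, Lemma \ref{le:lyap} applies with the parameters $(\theta,0)$ and with $(1,1)$. It gives
\[
\cL F^\theta\le\theta\gamma2^\theta,\qquad\cL(F/a)\le2\vartheta\,F/a .
\]
We use Dynkin's formula, first stopped after finitely many jumps, and then Fatou's lemma. Since $F\ge1$, we obtain
\[
\P(\zeta\le t)\le(1+\theta\gamma t)(2/R)^\theta,\qquad\E\big[a(u_t)^{-1};\,\zeta>t\big]\le Ce^{2\vartheta t}.
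\]

Let $\xi_0\sim\mu_{k,(1+u_0)\pi}$, and let $Y(\xi)$ be the vector with coordinates $k^{-1}\sum_x\xi(x)\psi_j(x)$, $0<\lambda_j\le\alpha$. Given the clocks, the mean of $Y(\xi_t)$ has Euclidean norm $\sqrt{a(u_t)}$, and its total variance is at most $C/k$ by \eqref{eq:modes}. At equilibrium the mean is zero and the same variance bound holds. Testing the event $\{|Y|>r\}$ gives
\[
1-\dtv(t)\le\P\big(a(u_t)<4r^2\big)+\frac C{kr^2}\le\P(\zeta\le t)+Cr^2e^{2\vartheta t}+\frac C{kr^2}.
\]
Choose $r^2=k^{-1/2}e^{-\vartheta t}$.
\end{proof}

Taking $\gamma=1/C_0$ and $\theta=c_0\gamma N_*/4$, we find $c_2\in(0,1]$, depending only on $d$ and $\cnash$, such that
\begin{equation}\label{eq:crude}
\dtv(t\,\trel)\to1\qquad\text{whenever }k\to\infty\text{ and }t\le e^{c_2N_*}\wedge\tfrac18\log k .
\end{equation}

\subsection{Proofs of Theorem \ref{th:main}(a),(b) and Proposition \ref{pr:path}}
In view of \eqref{eq:upper}, only the lower bounds remain.

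\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $t=\frac{1-\eps}2\log k$ and $\gamma=\eps/C_0$. The second term in \eqref{eq:lower} equals $Ck^{-\eps^2/2}$. Choose $\theta=c_0\gamma N_*/4$. The first term is then at most $(1+N\log k)(N_*/2N)^\theta$. For both $d\le2$ and $d>2$, this is at most $(1+N\log k)e^{-c\eps\kappa_d(N)}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Suppose that $\log k\le vN$. Take $t=\frac12\log k-s$, $\theta=2$ and $\gamma=K/N$, with $K,s>0$ fixed. For large $n$,
\[
1-\dtv(t)\le\frac{16(1+Kv)}{(c_0K)^2}+Ce^{C_0Kv-s}.
\]
Choose first $K$ and then $s$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:path}]
Removing an edge $e$ leaves a component $S$ with $p\coloneqq\pi(S)\le\frac12$. We have $\cE(\ind_S)=c_ew_e\ge p/2$ and $w_e\le p\wedge N^{-1}$. So \eqref{eq:FK} gives $c_e\ge c\,p^{1-2/d}/(p\wedge N^{-1})\ge cN_*$.

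We may take $\psi_1$ non-decreasing, because replacing its increments by their absolute values preserves the energy and does not decrease the variance. Start from $u_0=\psi_1/\|\psi_1\|_\infty$. Every $P_e$ preserves monotonicity. For non-decreasing $u$ with $g(u)\coloneqq\langle\psi_1,u\rangle>0$, the numbers $z_e\coloneqq\langle\psi_1,Q_eu\rangle/g(u)$ are non-negative and satisfy $\sum_ec_ez_e=1$. Hence $z_e\le C/N_*$, and
\[
\cL(1/g)=\frac1g\sum_e\frac{c_ez_e}{1-z_e}\le\frac{1+o(1)}g .
\]
Thus $\E[1/g(u_t)]\le Ce^{(1+o(1))t}$. At $t=\frac{1-\eps}2\log k$, this gives $\sqrt k\,g(u_t)\to\infty$ in probability. We conclude as in Proposition \ref{pr:lower}, using the statistic $k^{-1}\sum_x\xi(x)\psi_1(x)$.
\end{proof}

\section{Proof of optimality}\label{sec:sharp}

In this section time is not rescaled, and constants $c,C$ depend only on $d$.

\subsection{Fast clusters}
Give the sites weights $\omega(x)$ of total sum $Z$, and let $\pi=\omega/Z$. Partition $V$ into \emph{clusters}, and call $m_X\coloneqq\sum_{x\in X}\omega(x)$ the \emph{mass} of a cluster $X$. Each cluster is a clique whose edges have a large conductance $\Lambda$. Edges between clusters are called \emph{slow}.

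Let $\Theta$ be the conditional expectation given the partition, and let $\bar P_e\coloneqq\Theta P_e\Theta$. Define $\bar M_t$ as the ordered product of the $\bar P_e$ over the slow rings in $[0,t]$, with $\bar M_0=\Theta$. Let $\Lambda\to\infty$ with everything else fixed. By the first identity in \eqref{eq:gen}, applied in each clique, the product of the fast updates over any non-trivial time interval tends to $\Theta$ in probability. Hence $M_t\to\bar M_t$ in probability for $t>0$. The conditional law of $\xi_t$ is a polynomial in the entries of $M_t$, so
\begin{equation}\label{eq:limit}
\lim_{\Lambda\to\infty}\dtv(t)=\bdtv(t),\qquad t>0,
\end{equation}
where $\bdtv$ is defined with $\bar M_t$ in place of $M_t$.

Consider functions that are constant on clusters. Let $T_{XY}(s)$ be the map which multiplies $f(X)-f(Y)$ by $s$, preserves $m_Xf(X)+m_Yf(Y)$, and leaves the other values unchanged. For $x\in X$ and $y\in Y$,
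\begin{equation}\label{eq:slow}
\bar P_{xy}=T_{XY}(1-wq),\qquad w=\frac{\omega(x)\omega(y)}{\omega(x)+\omega(y)},\qquad q=\frac1{m_X}+\frac1{m_Y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
Take unit weights and two clusters $X,Y$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Join them by one edge of conductance $1/r$, where $r\coloneqq\frac12(1/m_X+1/m_Y)\asymp1/n$. The test function $\ind_X$ shows that $\trel\ge1$. For large $\Lambda$,
\[
\|f\|_2^2=\|\Theta f\|_2^2+\|f-\Theta f\|_2^2\le3\|f\|_1^2+n^{-2/d}\cE(f).
\]
Since $\|f\|_2^2\le n\|f\|_1^2$, Assumption \ref{as:nash} follows by distinguishing whether or not $\|f\|_2^2\le6\|f\|_1^2$.

The number $K_t$ of slow rings is Poisson with mean $t/r$. By \eqref{eq:tv} and $1\wedge z\le\sqrt z$,
\[
\bdtv(t)\le Ck^{1/4}\,\E(1-r)^{K_t/2}\le Ck^{1/4}e^{-t/2-rt/8}.
\]
At $t_n\coloneqq(\frac12-\frac r{32})\log k$, this is at most $Ck^{-r/64}$. Choose $\Lambda$ so large that also $\dtv(t_n)\le\bdtv(t_n)+1/n$. Along a subsequence with $r\log k\to\infty$, we get $\dtv(\tmix-s\trel)\le\dtv(t_n)\to0$ for every fixed $s$.
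\end{proof}

\subsection{Exact flattening}
Let $m$ be a large integer and let $J\ge1$. For $0\le j\le J$, take two clusters $A_j,B_j$ of mass $m^j$, so that $2m^J\le Z\le3m^J$. Put $V_j\coloneqq\bigcup_{i\le j}(A_i\cup B_i)$. Let $R_j$ replace a function on $V_j$ by its average there, leaving it unchanged elsewhere.

For $j\ge1$, abbreviate $A=A_j$, $B=B_j$, $A'=A_{j-1}$, $B'=B_{j-1}$, and define
\begin{align*}
U&\coloneqq T_{A'B}(\tfrac12)\,T_{B'A}(\tfrac12)\;T_{AB}\big(\tfrac m{(2m+1)^2}\big)\;T_{A'A}(\tfrac12)\,T_{B'B}(\tfrac12),\\
U'&\coloneqq T_{B'A}(m^{-2})\,T_{A'A}(m^{-2}),\qquad U''\coloneqq T_{B'B}(s_j)\,T_{A'B}(\tfrac12).
\end{align*}

\begin{lemma}\label{le:word}
If $m$ exceeds an absolute constant, there is a rational $s_j\in[\frac14,\frac9{10}]$, with denominator at most $m^{Cj}$, such that
\begin{equation}\label{eq:word}
R_j=R_{j-1}\,U\,R_{j-1}\,U''\,R_{j-1}\,U'\,R_{j-1}\,U\,R_{j-1}.
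\end{equation}
\end{lemma}

\begin{proof}
All factors act only within $V_j$, and preserve constants and means. So it suffices to show that the product annihilates mean-zero functions on $V_j$. We measure masses in units of $m^{j-1}$. Then $V_{j-2}$, which is empty if $j=1$, has mass $\nu\in[0,2/(m-1)]$. The rightmost factor maps into the span of
\[
f_-\coloneqq\ind_A-\ind_B,\qquad f_+\coloneqq\ind_{V_{j-1}}-\frac{2+\nu}{2m}\,\ind_{A\cup B}.
\]

The map $R_{j-1}U$ commutes with the exchange of the $A$'s and the $B$'s, so it sends $f_+$ to a multiple of $f_+$. Now apply $U$ to $f_-$. After the two rightmost factors, the values on $A$ and $A'$ are $\frac{2m+1}{2m+2}$ and $\frac m{2m+2}$, and those on $B$ and $B'$ are their opposites. After $T_{AB}$, the value on $A$ is $\frac m{(2m+1)(2m+2)}$. The factor $T_{B'A}(\frac12)$ replaces $f(A)$ by $\frac{(2m+1)f(A)+f(B')}{2m+2}=0$. So $Uf_-$ is antisymmetric and supported on $A'\cup B'$, whence $R_{j-1}Uf_-=0$.

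It remains to choose $s_j$ so that $R_{j-1}U''R_{j-1}U'f_+$ is a multiple of $f_-$, that is, vanishes on $V_{j-1}$. Up to errors $O(m^{-2})$, the function $U'f_+$ equals $0$ on $A'$, $1/m$ on $B'$ and $-1/m$ on $B$. It equals $1$ on $V_{j-2}$. After $R_{j-1}$, its value on $V_{j-1}$ is thus $x/m+O(m^{-2})$, where $x\coloneqq(1+m\nu)/2\in[\frac12,\frac32+O(1/m)]$. After $U''$, the integral over $V_{j-1}$, multiplied by $m$, is
\[
\frac{x-1}2-1+s_j(x+1)+O(1/m),\qquad s_j\in[0,1].
\]
The exact expression is affine in $s_j$, and its coefficients are fixed rational functions of $m$ and $\nu$ over $\mathbb Q$. Its zero is $\frac{3-x}{2(x+1)}+O(1/m)$, which lies within $O(1/m)$ of $[\frac3{10},\frac56]$.
\end{proof}

\subsection{The graph}
Suppose that $m^J\le n/100$. Each cluster contains a \emph{hub} of weight $1$; in particular, $A_0$ and $B_0$ are single sites. The only slow edge of \emph{level} $0$ joins these two sites, and it acts as $R_0$. For $j\ge1$, level $j$ has five \emph{standard} edges. They join the hubs of the pairs $AB$, $A'A$, $B'B$, $A'B$ and $B'A$.

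Level $j\ge1$ has one more edge for each of the nine factors $T_{XY}(s)$ of $U,U',U''$. In each of them $s\in[m^{-2},\frac9{10}]$, and $q<2$ in \eqref{eq:slow}. Let $\ell\ge0$ be the largest integer with $s(1-q/2)^{-\ell}\le1-q/20$. Then
\[
s=(1-q/2)^\ell(1-wq),\qquad w\in[\tfrac1{20},\tfrac{11}{20}]\cap\mathbb Q,\qquad\ell\le\frac4q\log m .
\]
Put in $Y\in\{A,B\}$ a new site, a \emph{port}, of weight $w/(1-w)\in[\frac1{19},\frac{11}9]$, and join it to the hub of $X$. By \eqref{eq:slow}, $T_{XY}(s)$ is produced by $\ell$ rings of the standard edge followed by one ring of this new edge.

In each cluster of level $j\ge1$, the remaining mass is at least $m^j-12$, and we share it equally among \emph{bulk} sites. Each such cluster other than $A_J$ gets $\lfloor nm^j/(4Z)\rfloor$ bulk sites. The cluster $A_J$ gets as many as are needed to have $|V|=n$, which is at least $n/2$. All bulk weights lie in $[Z/(6n),8Z/n]$. Therefore
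\begin{equation}\label{eq:ell}
N\ge m^J,\qquad\max\pi/\min\pi\le Cn/m^J .
\end{equation}

The slow conductances are as follows:
\begin{itemize}
\item the standard edge between $A_J$ and $B_J$ has conductance $m^J$;
\item the standard edges $A_{j-1}A_j$ and $B_{j-1}B_j$ have conductance $m^{j-1}m^{2(J-j+1)/d}$;
\item every other edge of level $j\ge0$ has conductance $m^{j-1}$.
\end{itemize}

\begin{lemma}\label{le:nash}
For all large enough $\Lambda$, we have $c\le\trel\le C$, and Assumption \ref{as:nash} holds with $\cnash$ depending only on $d$.
\end{lemma}

\begin{proof}
Put $p_j\coloneqq m^{j-J}$ for $j\ge0$, and $p_{-1}\coloneqq\min\pi$. Let $\hat f$ be equal on each cluster to the value of $f$ at its hub. For large $\Lambda$, we have $\|f-\hat f\|_2^2\le p_{-1}^{2/d}\cE(f)$ for all $f$. The standard edge $A_{j-1}A_j$ gives $|\hat f(A_j)-\hat f(A_{j-1})|^2\le6p_{j-1}^{2/d-1}\cE(f)$. Hence, for $1\le l\le J$,
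\begin{equation}\label{eq:arm}
\big\|(\hat f-\hat f(A_l))\ind_{A_0\cup\dots\cup A_l}\big\|_2\le\sum_{j=1}^lp_{j-1}^{1/2}\,|\hat f(A_j)-\hat f(A_{j-1})|\le Cp_{l-1}^{1/d}\,\cE(f)^{1/2},
\end{equation}
and likewise for the $B$'s. The case $l=J$ and the bound $|\hat f(A_J)-\hat f(B_J)|^2\le6\cE(f)$ give $\trel\le C$. The indicator of $\bigcup_jA_j$ has energy at most $C$, so $\trel\ge c$.

For $0\le l\le J$, merge $A_0,\dots,A_l$ into one block and $B_0,\dots,B_l$ into another, and keep the other clusters as blocks. All blocks have measure at least $p_l/3$. Decompose $f$ into its block averages and the orthogonal remainder. By the preceding bounds,
\[
\|f\|_2^2\le\frac3{p_l}\|f\|_1^2+Cp_{l-1}^{2/d}\,\cE(f).
\]
Let $z\coloneqq\|f\|_1^2/\|f\|_2^2\ge p_{-1}$. If $z>\frac16$, the Nash inequality is immediate. Otherwise, take the least $l\ge0$ with $p_l\ge6z$. Then $p_{l-1}\le6z$, so $\|f\|_2^2\le Cz^{2/d}\cE(f)$, as required.
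\end{proof}

Let $\tau$ be the first time at which $\bar M_t$ vanishes on mean-zero functions. Let $\tau'$ be the first time at which its rank on them is at most two.

\begin{lemma}\label{le:wait}
We have $\log\E\tau\le Cm^J\log^2m$ and $\log\E\tau'\le Cm^{J-1}\log^2m$. If $d>2$ and $J=1$, then also $\log\E\tau\le Cm^{2/d}\log m$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:word} expresses $R_j$ as a word in the slow edges, with at most $C5^{j-i}m^i\log m$ letters of level $i$. The product is unchanged if we insert arbitrary edges of level at most $i-2$ just before any letter of level $i$. Indeed, such edges act within $V_{i-2}$, so they commute with the letters of level $i$ and are absorbed by the preceding factor $R_{i-1}$. The claim follows by induction on $j$.

An \emph{attempt} at $R_j$ runs through the letters in chronological order. For a letter of level $i$, we wait for the next ring among the slow edges of level at least $i-1$, and the attempt fails unless this ring is the required letter. Each wait has mean at most one. By the strong Markov property, successive attempts are i.i.d. By Wald's identity, the mean time until a success is at most the length of the word divided by the success probability.

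A letter of level $i$ has conductance at least $m^{i-1}$. It competes with at most $14(J-i+2)$ edges, each of conductance at most $m^{J+2(J-i+2)/d}$. So it succeeds with probability at least $m^{-C(J-i+1)}$. For $j\in\{J-1,J\}$, minus the logarithm of the success probability is thus at most
\[
C\log^2m\sum_{i\le j}5^{j-i}m^i(J-i+1)\le Cm^j\log^2m .
\]
On mean-zero functions, $R_J$ vanishes and $R_{J-1}$ has rank two. This proves the first two bounds.

Now let $d>2$ and $J=1$. The standard edge $A_1B_1$ has conductance $m$, and all other slow edges together have conductance at most $Cm^{2/d}$. The word for $R_1$ contains this edge at most $Cm\log m$ times, and each occurrence succeeds with probability at least $\exp(-Cm^{2/d-1})$. There are at most $C\log m$ other letters, each succeeding with probability at least $m^{-C}$. This gives the last bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}(a)}
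We work along a subsequence on which $\log\log k\ge3\delta\kappa_d(n)$ for some $\delta>0$. For the other $n$, use the two-cluster graphs from part (b).

\emph{Step 1: parameters.} Let $c_2$ be the constant in \eqref{eq:crude} for the Nash constant of Lemma \ref{le:nash}. It depends only on $d$.

If $d\le2$, fix $m$ so large that Lemma \ref{le:wait} gives $\log\E\tau'\le c_2m^J/2$ for all $J$, and let $J$ be maximal with $m^J\le\eps n$. If $d>2$, let $J=1$ and $m=\lfloor\eps n\rfloor$. In both cases fix $\eps\le\delta\wedge\frac1{100}$ so small that, by Lemma \ref{le:wait},
\begin{equation}\label{eq:tau}
\E\tau\le e^{\delta\kappa_d(n)}.
\end{equation}
By \eqref{eq:ell}, the weights are uniformly elliptic. Put $t_*\coloneqq\trel\exp(c_2m^{J(1\wedge(2/d))})$. By Lemmas \ref{le:nash} and \ref{le:wait} and by \eqref{eq:crude}, for any sufficiently large $\Lambda=\Lambda_n$,
\begin{equation}\label{eq:sep}
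\dtv(t_*)\to1,\qquad\E\tau'=o(t_*).
\end{equation}

\emph{Step 2: mixing occurs at time $\tau$.} Clearly $\bdtv(t)\le\P(\tau>t)$. We show the reverse inequality up to $o(1)$, uniformly in $t>0$. By \eqref{eq:tau}, it suffices to consider $t\le t^*\coloneqq e^{2\delta\kappa_d(n)}$.

There are at most $n$ slow edges, and the numbers $w$ in \eqref{eq:slow} are rationals with denominators at most $\exp(n^C)$. So there is a positive integer $H\le\exp(n^C)$ such that every $H\bar P_e$ acts on cluster values as an integer matrix. Let the $g_X$ be independent and uniform on $\{1,\dots,n\}$, independent of the clocks. Put
\[
f\coloneqq\sum_Xg_X(Z\ind_X-m_X),\qquad\eta_0\coloneqq(1+n^{-2}f)\pi ,
\]
and start the particles from $\mu_{k,\eta_0}$. The functions $Z\ind_X-m_X$ span the mean-zero functions that are constant on clusters. Hence, on $\{\tau>t\}$, the conditional probability given the clocks that $\bar M_tf=0$ is at most $1/n$.

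Suppose that $\bar M_tf\ne0$, and let $K_t$ be the number of slow rings. By integrality, the conditional law of a particle differs from $\pi$ by at least $n^{-3}H^{-K_t}$ on some cluster. The total slow conductance is at most $n^C$. So, with probability $1-o(1)$,
\[
K_{t^*}\log H\le n^Ct^*=o(\log k),
\]
and then this difference exceeds $2k^{-1/3}$. By Chebyshev's inequality, under any Multinomial law all cluster frequencies are within $k^{-1/3}$ of their means with probability at least $1-k^{-1/3}$. Testing whether they are within $k^{-1/3}$ of their equilibrium values gives $\bdtv(t)\ge\P(\tau>t)-o(1)$.

The function $t\mapsto\P(\tau>t)$ is continuous and decreases from $1$ to $0$. Choose times at which it equals $i/n$, $0<i<n$. By \eqref{eq:limit}, we can take $\Lambda$ so large that $|\dtv-\bdtv|\le1/n$ at these times. By monotonicity,
\begin{equation}\label{eq:tail}
\sup_{t\ge0}\big|\dtv(t)-\P(\tau>t)\big|\to0 .
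\end{equation}

\emph{Step 3: $\tau$ does not concentrate.} Suppose that there is cutoff at time $t_n$, and let $s\coloneqq2t_n/7$. By \eqref{eq:sep}, $4s\ge t_*$ for large $n$. Then \eqref{eq:sep} and \eqref{eq:tail} give
\[
\P(\tau'\le s)\to1,\qquad\P(3s<\tau\le4s)\to1 .
\]
Let $\Gamma_1,\dots,\Gamma_4,\Gamma_1',\Gamma_2'$ be independent copies of $\bar M_s$, acting on mean-zero functions. A product of $i$ distinct copies has the law of $\bar M_{is}$. So, with probability tending to one, $\Gamma_1$ has rank at most two, all products of three distinct copies are non-zero, and all products of four distinct copies are zero.

On this event, let $\mathcal I_i$ be the image of $\Gamma_1\cdots\Gamma_i$. For $i=1,2,3$, the map $\Gamma'_1\cdots\Gamma'_{3-i}$, which is the identity for $i=3$, annihilates $\mathcal I_{i+1}$ but not $\mathcal I_i$. Hence
\[
\mathcal I_1\supsetneq\mathcal I_2\supsetneq\mathcal I_3\supsetneq\mathcal I_4 ,
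\]
which contradicts $\dim\mathcal I_1\le2$. \qed

\end{document}
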